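\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathptmx,cite,mathrsfs}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Th}{Th}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Varieties of aperiodic monoids with a model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety has a model companion if its existentially closed members form an elementary class.
A monoid is aperiodic if it has no non-trivial subgroups.
We prove that a variety of aperiodic monoids has a model companion if and only if it contains none of three explicit varieties, or, equivalently, consists of regular bands.
The same condition is equivalent to the existence of a countable member into which all countable members embed.
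Exactly five varieties satisfy it.
Each of them has a unique countable existentially closed member, while every other variety of aperiodic monoids has continuum many.
\end{abstract}

\maketitle

\section{Introduction}

A member $E$ of a variety $\mathbf V$ is \textit{existentially closed} if every finite system of equations and inequations over $E$ that is solvable in an extension of $E$ within $\mathbf V$ is solvable in $E$.
If the existentially closed members of $\mathbf V$ form an elementary class, then the theory of this class is the \textit{model companion} of $\mathbf V$.
This notion abstracts the passage from fields to algebraically closed fields.
A countable member of $\mathbf V$ is \textit{universal} if every countable member of $\mathbf V$ embeds into it.

Abelian groups have a model companion, whereas groups~\cite{Eklof-Sabbagh-71} and commutative rings~\cite{Cherlin-73} do not.
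For locally finite varieties of finite signature, there are two classical sufficient conditions.
One is the amalgamation property (see~\cite{Wheeler-76}).
The other, due to Burris and Werner~\cite{Burris-Werner-79}, is that the variety be generated by finitely many finite algebras as a universal Horn class.
Burris and Werner asked whether a finite algebra can generate a variety without a model companion.
Willard~\cite{Willard-04} showed that it can, and that no algorithm recognizes the finite algebras that do so.
An effective description of the varieties with a model companion can therefore be sought only within particular classes of algebras.

For groups, the problem is being studied variety by variety.
For example, a model companion exists for groups of nilpotency class two and of a given finite exponent~\cite{Saracino-Wood-79}, and its existence for groups of exponent three was established only recently~\cite{Ishida-Mizuno-Takeuchi-26}.

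Here we consider the problem for \textit{aperiodic} monoids, that is, monoids without non-trivial subgroups.
The closest earlier results that we know concern semilattices, whose model companion was axiomatized by Albert and Burris~\cite{Albert-Burris-86}, and homogeneous bands, which were classified by Quinn-Gregson~\cite{Quinn-Gregson-18}.
We solve the problem for all varieties of aperiodic monoids.
Such a variety has a model companion precisely when it consists of \textit{regular bands}, that is, satisfies the identities
\begin{equation}
\label{regular}
x\approx x^2,\qquad xyxzx\approx xyzx.
\end{equation}
The same identities decide whether the variety has a countable universal member.
In particular, the variety of all idempotent monoids has no model companion, and a commutative monoid of order three already answers the question of Burris and Werner.
Outside the aperiodic case, we show that a monoid variety with a model companion must be completely regular, and we settle the problem for commutative monoids.
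Non-commutative completely regular varieties containing non-trivial groups are not treated.

The paper has four sections.
Section~\ref{sec: preliminaries} collects the necessary facts from model theory and semigroup theory.
In Section~\ref{sec: certain}, we obtain model companions for the varieties of regular bands and prove that several other series of varieties have none.
These results are combined into the main theorem in Section~\ref{sec: characterization}.

\section{Preliminaries}
\label{sec: preliminaries}

\subsection{Model companions}

Monoids are considered in the signature $\{\cdot,1\}$, and finite sets are regarded as countable.
We use the following standard facts; see~\cite[Chapter~8]{Hodges-93}.
Every member of a monoid variety embeds into an existentially closed member, which can be chosen countable if the given member is countable.
Two theories are \textit{companions} if each model of either one embeds into a model of the other.
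A variety has a model companion if and only if its theory has a model complete companion, and the models of the latter are then the existentially closed members of the variety.

\begin{lemma}
\label{L: categorical}
Let $\mathbf V$ be a locally finite variety of monoids.
Suppose that all finite members of $\mathbf V$ embed into a countably infinite $\omega$-categorical monoid $U\in\mathbf V$.
Then $\mathbf V$ has a model companion and, up to isomorphism, exactly one countable existentially closed member.
\end{lemma}

\begin{proof}
All models of $\Th(U)$ lie in $\mathbf V$.
By local finiteness and compactness, each member of $\mathbf V$ embeds into a model of $\Th(U)$.
Thus $\Th(U)$ is a companion of the theory of $\mathbf V$.
It remains to apply Saracino's theorem~\cite{Saracino-73}: a countable $\omega$-categorical theory without finite models has an $\omega$-categorical model complete companion.
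\end{proof}

\subsection{Wild varieties}

The negative results rest on a counting argument and a compactness argument.
Both are of a standard kind; compare~\cite{Cherlin-Shelah-Shi-99} and~\cite{Albert-Burris-88}, respectively.
We put them in a form that can be passed from one variety to another.

An \textit{incompatible family} for a variety $\mathbf V$ is a family of continuum many pairs $(M_i,\bar a_i)$ with the following properties.
Each $M_i$ is a countable member of $\mathbf V$, and $\bar a_i$ is a tuple in $M_i$ whose finite length does not depend on $i$.
For $i\ne j$, no embeddings of $M_i$ and $M_j$ into one member of $\mathbf V$ take $\bar a_i$ and $\bar a_j$ to the same tuple.

Let $\Sigma$ be a finite system of equations in \textit{parameters} $\bar x$ and \textit{unknowns} $\bar t$, and let $\mathbf u,\mathbf v$ be words in $\bar x,\bar t$.
A value $\bar a$ of the parameters in a monoid $M\in\mathbf V$ \textit{forces} $\mathbf u=\mathbf v$ \textit{in} $\mathbf V$ if, for every homomorphism $h\colon M\to M'$ with $M'\in\mathbf V$, every solution of $\Sigma(h(\bar a),\bar t)$ in $M'$ satisfies $\mathbf u=\mathbf v$.
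Let $\Gamma$ be a set of equations and inequations in the parameters and further variables distinct from the unknowns.
We call $(\Sigma,\mathbf u=\mathbf v,\Gamma)$ an \textit{obstruction} for $\mathbf V$ if the following hold:
\begin{itemize}
\item[(O1)] each finite subset of $\Gamma$ is satisfied in some $M\in\mathbf V$ by an assignment that makes $\Sigma$ solvable in $M$ and forces $\mathbf u=\mathbf v$ in $\mathbf V$;
\item[(O2)] no assignment that satisfies the whole of $\Gamma$ in a member of $\mathbf V$ forces $\mathbf u=\mathbf v$ in $\mathbf V$.
\end{itemize}
A variety is \textit{wild} if it has both an incompatible family and an obstruction.
Clearly, the dual of a wild variety is wild.

\begin{lemma}
\label{L: wild}
A wild variety $\mathbf V$ has neither a model companion nor a countable universal member.
It has continuum many pairwise non-isomorphic countable existentially closed members.
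\end{lemma}

\begin{proof}
A countable member of $\mathbf V$ has countably many finite tuples, so it contains copies of the monoids $M_i$ from an incompatible family for only countably many $i$.
Hence it is not universal.
Since each $M_i$ embeds into a countable existentially closed member, the last claim follows as well.

Suppose that $\mathbf V$ has a model companion $T$, and let $(\Sigma,\mathbf u=\mathbf v,\Gamma)$ be an obstruction.
Embedding the monoids from (O1) into existentially closed ones, we see that every finite subset of
\[
T\cup\Gamma\cup\{\exists\bar t\ \Sigma,\ \ \forall\bar t\,(\Sigma\rightarrow\mathbf u=\mathbf v)\}
\]
is satisfiable.
Hence the whole set is satisfied in some monoid $E$, which is existentially closed in $\mathbf V$.
Let $\bar b$ be a solution of $\Sigma$ in $E$.
By (O2), there are a homomorphism $h\colon E\to E'\in\mathbf V$ and a solution $\bar b'$ of $\Sigma$ in $E'$ with $\mathbf u\ne\mathbf v$.
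Embed $E$ into $E\times E'$ by $m\mapsto(m,h(m))$.
Then $(\bar b,\bar b')$ solves $\Sigma\cup\{\mathbf u\ne\mathbf v\}$ in this extension, although the system has no solution in $E$.
This is a contradiction.
\end{proof}

\subsection{Varieties of idempotent monoids}

We write $\var\Phi$ for the monoid variety defined by a set $\Phi$ of identities, and $\mathbf T$ for the trivial variety.
Put
\[
\mathbf B:=\var\{x\approx x^2\},\quad
\mathbf{SL}:=\var\{x\approx x^2,\,xy\approx yx\},\quad
\mathbf C:=\var\{x^2\approx x^3,\,xy\approx yx\}.
\]
The variety $\mathbf C$ is generated by the monoid $C:=\{1,\varepsilon,0\}$ with $\varepsilon^2=0$.
A variety is \textit{completely regular} if each of its members is a union of groups.

\begin{lemma}[{\cite[Corollary~2.6]{Gusev-Vernikov-18}}]
\label{L: CR}
A monoid variety is completely regular if and only if it does not contain $\mathbf C$.
In particular, a variety of aperiodic monoids either contains $\mathbf C$ or is contained in $\mathbf B$.
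\end{lemma}

Recall some basic properties of idempotent monoids~\cite{Howie-95}.
They are locally finite.
Green's relation $a\mathrel{\mathscr L}b$ means that $ab=a$ and $ba=b$, the relation $a\mathrel{\mathscr R}b$ means that $ab=b$ and $ba=a$, and $\mathscr L\cap\mathscr R$ is the equality relation.
If $a$ is a product in which $b$ occurs as a factor, then $ab\mathrel{\mathscr R}a$.

Put $\mathbf L_1=\mathbf R_1:=\mathbf{SL}$.
Let $\mathbf L_{n+1}$ consist of all $M\in\mathbf B$ that have a congruence $\rho\subseteq\mathscr L$ with $M/\rho\in\mathbf R_n$.
Dually, let $\mathbf R_{n+1}$ consist of all $M\in\mathbf B$ that have a congruence $\rho\subseteq\mathscr R$ with $M/\rho\in\mathbf L_n$.
The subvarieties of $\mathbf B$ were determined by Wismath~\cite[Proposition~4.7]{Wismath-86}.
For their description by the above Mal'cev products, see also~\cite{Kufleitner-Weil-10}.

\begin{lemma}
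\label{L: lattice}
The classes $\mathbf L_n$ and $\mathbf R_n$ are mutually dual varieties, and $\mathbf L_n\vee\mathbf R_n=\mathbf L_{n+1}\cap\mathbf R_{n+1}$.
The varieties $\mathbf T$, $\mathbf{SL}$, $\mathbf B$ and $\mathbf L_n$, $\mathbf R_n$, $\mathbf L_n\vee\mathbf R_n$ with $n\ge2$ are pairwise distinct and exhaust the subvarieties of $\mathbf B$.
Moreover, $\mathbf L_2=\var\{xyx\approx xy\}$, and $\mathbf L_2\vee\mathbf R_2$ is defined by the identities~\eqref{regular}.
\end{lemma}

\begin{lemma}
\label{L: congruence}
If $M\in\mathbf L_3$, then $\mathscr L$ is a congruence on $M$ and $M/\mathscr L\in\mathbf R_2$.
\end{lemma}

\begin{proof}
Take a congruence $\rho\subseteq\mathscr L$ with $M/\rho\in\mathbf R_2$.
The identity $xyx\approx yx$ makes $\mathscr L$ trivial on $M/\rho$, whence $\mathscr L\subseteq\rho$.
\end{proof}

Let a monoid $N$ act on the left on a non-empty set $\Omega$.
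We denote by $N[\Omega]$ the disjoint union $N\cup\Omega$ whose multiplication extends the multiplication of $N$ and the action, and makes all elements of $\Omega$ left zeros.
This is a monoid containing $N$, and it is idempotent whenever $N$ is.

\begin{lemma}
\label{L: action}
If $n\ge2$ and $N\in\mathbf L_n$, then $N[\Omega]\in\mathbf L_n$.
\end{lemma}

\begin{proof}
Take a congruence $\rho\subseteq\mathscr L$ on $N$ with $N/\rho\in\mathbf R_{n-1}$.
Then $\rho\cup(\Omega\times\Omega)$ is a congruence on $N[\Omega]$ contained in $\mathscr L$.
The quotient is $N/\rho$ with a zero adjoined.
It lies in $\mathbf R_{n-1}$, being a homomorphic image of the product of $N/\rho$ and the two-element semilattice.
\end{proof}

\subsection{Shifts}
\label{subsec: shifts}

The following notation will serve to verify (O2).
We identify a monoid $E$ with the submonoid of constant sequences in $E^{\mathbb Z}$.
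Let $\tau$ be the automorphism of $E^{\mathbb Z}$ given by $(\tau f)(j):=f(j+1)$, and write $f\sim g$ if $g=\tau^r f$ for some $r\in\mathbb Z$.
Multiplication by an element of $E$ on either side commutes with $\tau$, and so preserves $\sim$.
Given elements $s_j\in E$, $j\in\mathbb Z$, define $\sigma_r\in E^{\mathbb Z}$ by $\sigma_r(j):=s_{2j+r}$.
Then $\tau\sigma_r=\sigma_{r+2}$.
Evaluation at $0$ shows that, for $c,d,z\in E$,
\begin{equation}
\label{separation}
\text{if $cs_0z\ne ds_{2r}z$ for all $r\in\mathbb Z$, then $c\sigma_0z\not\sim d\sigma_0z$.}
\end{equation}

\section{Certain varieties with and without a model companion}
\label{sec: certain}

We first deal with the subvarieties of $\mathbf L_2\vee\mathbf R_2$.
The remaining subsections exhibit wild varieties.

\subsection{The varieties of regular bands}

The amalgamation property is not available here.
Indeed, let $\Omega=\{a,b,c\}$, let $p$ send $b$ to $c$, let $t$ send $b$ to $a$, and let both fix $a$ and $c$.
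The monoids $\{1,p\}[\Omega]$ and $\{1,t\}[\Omega]$ lie in $\mathbf L_2$, but amalgamating them over $\{1\}\cup\Omega$ in $\mathbf L_2$ would give $a=tpa=tpta=tptb=tpb=c$.
We therefore pass to a variety of another signature.

A \textit{Brouwerian semilattice} is an algebra $(H,\wedge,\to,1)$, where $(H,\wedge)$ is a semilattice with greatest element $1$, and $c\le a\to b$ is equivalent to $c\wedge a\le b$.
These algebras form a variety.
It is locally finite by the theorem of Diego and McKay, and it has the amalgamation property; see~\cite[Section~2]{Carai-Ghilardi-19} for both facts.

The maps $d\mapsto a\to d$ define an action of the monoid $(H,\wedge,1)$ on itself by endomorphisms.
Let $S(H)$ be the corresponding semidirect product, that is, the set $H\times H$ with the multiplication
\[
(a,b)(c,d):=(a\wedge c,\ b\wedge(a\to d))
\]
and the identity element $(1,1)$.
Since $b\le(a\wedge c)\to b$, we have $(a,b)(c,d)(a,b)=(a,b)(c,d)$.
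Thus $S(H)\in\mathbf L_2$.

\begin{lemma}
\label{L: embedding}
Every finite monoid $M\in\mathbf L_2$ embeds into $S(H)$ for some finite Brouwerian semilattice $H$.
Every finite monoid in $\mathbf{SL}$ embeds into $(H,\wedge,1)$ for some such $H$.
\end{lemma}

\begin{proof}
The left ideals of $M$, including the empty one, form a finite distributive lattice and hence a Brouwerian semilattice $\mathscr I$.
They are two-sided because $pm=(pm)p$ for all $p,m\in M$.
For $m,z\in M$, consider the left ideals
\[
U_m:=\{p\mid pm=p\},\qquad G^z_m:=\{p\mid pmz=pz\}.
\]
For every $I\in\mathscr I$,
\begin{equation}
\label{implication}
U_m\to I=\{p\mid pm\in I\}.
\end{equation}
Indeed, the right-hand side is a left ideal whose intersection with $U_m$ lies in $I$.
On the other hand, if $J\in\mathscr I$ and $J\cap U_m\subseteq I$, then $pm\in J\cap U_m\subseteq I$ for each $p\in J$.

If $pmn=p$, then $pm=pmnm=pmn=p$, and so $pn=p$.
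It follows that $U_{mn}=U_m\cap U_n$.
If $pmnz=pz$, then left multiplication by $pm$ gives $pmnz=pmz$.
Hence $p\in G^z_{mn}$ if and only if $p\in G^z_m$ and $pm\in G^z_n$.
By~\eqref{implication}, this says that
\[
G^z_{mn}=G^z_m\cap(U_m\to G^z_n).
\]
As $U_1=G^z_1=M$, the map $h_z\colon m\mapsto(U_m,G^z_m)$ is a homomorphism of $M$ into $S(\mathscr I)$.

Suppose that $h_m(m)=h_m(n)$.
Then $1\in G^m_m=G^m_n$ gives $nm=m$, while $n\in U_n=U_m$ gives $nm=n$.
Thus the maps $h_z$ separate the elements of $M$, and $M$ embeds into $S(\mathscr I)^M\cong S(\mathscr I^M)$.
If $M$ is commutative, then the homomorphism $m\mapsto U_m$ is already injective.
\end{proof}

\begin{proposition}
\label{P: regular}
Each of the varieties $\mathbf T$, $\mathbf{SL}$, $\mathbf L_2$, $\mathbf R_2$ and $\mathbf L_2\vee\mathbf R_2$ has a model companion and, up to isomorphism, exactly one countable existentially closed member.
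\end{proposition}

\begin{proof}
This is obvious for $\mathbf T$.
By local finiteness, finite Brouwerian semilattices can be amalgamated in finite ones, and amalgamation over $\{1\}$ gives joint embedding.
Let $H$ be the Fra\"\i ss\'e limit of this class.
It is a countably infinite Brouwerian semilattice containing all finite ones.
The class is uniformly locally finite and its signature is finite, so $H$ is $\omega$-categorical~\cite[Theorem~7.4.1]{Hodges-93}.
The monoids
\[
(H,\wedge,1),\quad S(H),\quad S(H)^{\mathrm{op}},\quad S(H)\times S(H)^{\mathrm{op}}
\]
are interpretable in $H$, and are therefore $\omega$-categorical~\cite[Theorem~7.3.8]{Hodges-93}.
They lie in $\mathbf{SL}$, $\mathbf L_2$, $\mathbf R_2$ and $\mathbf L_2\vee\mathbf R_2$, respectively.

By Lemma~\ref{L: embedding} and its dual, each of the first three monoids contains all finite members of its variety.
So does the fourth: if $M\in\mathbf L_2\vee\mathbf R_2=\mathbf L_3\cap\mathbf R_3$, then Lemma~\ref{L: congruence} and its dual show that $M$ embeds into $M/\mathscr R\times M/\mathscr L$, where $M/\mathscr R\in\mathbf L_2$ and $M/\mathscr L\in\mathbf R_2$.
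Lemma~\ref{L: categorical} completes the proof.
\end{proof}

\subsection{The varieties containing a zigzag family}
\label{subsec: zigzag}

In this and the next two subsections, the subscripts of $a_0,a_1,a_2,a_3$ are read modulo~$4$.
Consider the relations
\begin{align}
\label{X}
x_ja_{2j}&=x_{j+1}a_{2j+1}\qquad(j\in\mathbb Z),\\
\label{S}
a_{2j+1}s_j&=a_{2j+2}s_{j+1}\qquad(j\in\mathbb Z).
\end{align}
They form a zigzag of the kind familiar from Isbell's theorem and tensor products of acts~\cite[Chapter~8]{Howie-95}.
Put $w_j:=x_ja_{2j}$.
In any monoid, these relations give $w_js_j=x_{j+1}a_{2j+1}s_j=w_{j+1}s_{j+1}$, and so
\begin{equation}
\label{transport}
w_0s_0=w_js_j\qquad(j\in\mathbb Z).
\end{equation}

A \textit{zigzag family} consists of countable monoids $M_K$, one for each $K\subseteq\mathbb Z$, with elements $a_i,f,z,o,x_j,s_j$ that satisfy~\eqref{X}, \eqref{S} and the following conditions:
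\begin{itemize}
\item[(Z1)] $w_js_r=z$ if and only if $j=r$;
\item[(Z2)] $o\ne z$, and $a_io=o$ for all $i$;
\item[(Z3)] if $j\in K$, then $w_j=gf$ and $go=o$ for some $g\in M_K$; if $j\notin K$, then $fs_j=o$.
\end{itemize}
Take $a_0,\dots,a_3,c,d$ as parameters and $t_0,t_1$ as unknowns, and put
\[
\Sigma_0:=\{a_1t_0=a_2t_1,\ a_3t_1=a_0t_0\}.
\]
Let $\Gamma_0$ consist of the equations~\eqref{S} and the inequations $cs_0\ne ds_{2r}$, $r\in\mathbb Z$.

\begin{lemma}
\label{L: zigzag}
If a variety $\mathbf V$ contains a zigzag family, then $\mathbf V$ has an incompatible family, and $(\Sigma_0,ct_0=dt_0,\Gamma_0)$ satisfies \textup{(O1)} for $\mathbf V$.
\end{lemma}

\begin{proof}
Distinguish the tuple $(a_0,\dots,a_3,f,z,o,w_0)$ in each $M_K$.
Suppose that $M_K$ and $M_{K'}$ with $K\ne K'$ are embedded into one monoid so that their tuples coincide.
We may assume that there is $j\in K\setminus K'$.
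Apply~\eqref{transport} to the elements $x_i$ of $M_K$ and the elements $s'_i$ of $M_{K'}$.
With $g\in M_K$ as in (Z3), we get
\[
z=w_0s'_0=w_js'_j=gfs'_j=go=o,
\]
contrary to (Z2).
So the family is incompatible.

Given a finite subset of $\Gamma_0$, choose $n$ such that the inequation with $r=n$ does not belong to it.
By (Z1), the subset is satisfied in $M_\varnothing$ with $c=w_0$ and $d=w_{2n}$.
By (Z2), the values $t_0=t_1=o$ solve $\Sigma_0$.
Let $h\colon M_\varnothing\to M'$ be a homomorphism and let $t_0,t_1$ solve $\Sigma_0$ in $M'$.
Then the sequence $(t_{j\bmod2})_{j\in\mathbb Z}$ satisfies~\eqref{S} with $h(a_i)$ in place of $a_i$, and~\eqref{transport} yields $h(c)t_0=h(d)t_0$.
\end{proof}

Note for later use that, if $\Gamma_0$ is satisfied in a monoid $E$, then in $E^{\mathbb Z}$ we have
\begin{equation}
\label{folded}
a_1\sigma_0=a_2\sigma_1,\qquad a_3\sigma_1=a_0\sigma_2\sim a_0\sigma_0,\qquad c\sigma_0\not\sim d\sigma_0.
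\end{equation}
The equalities come from~\eqref{S}, and the last assertion from~\eqref{separation}.

\subsection{The varieties containing $\mathbf C$}

\begin{proposition}
\label{P: C}
Every monoid variety $\mathbf V$ containing $\mathbf C$ is wild.
\end{proposition}

\begin{proof}
Let $K\subseteq\mathbb Z$.
In the free Abelian group with basis $\alpha,\beta,\gamma,\delta,q$, consider the submonoid $F$ generated by
\begin{gather*}
a_0=a_2:=\alpha,\qquad a_1=a_3:=\alpha q^{-1},\qquad f:=\alpha\delta,\\
x_j:=\beta q^j,\quad s_j:=\gamma q^{-j}\quad(j\in\mathbb Z),\qquad g_j:=\beta\delta^{-1}q^j\quad(j\in K).
\end{gather*}
Put $z:=\alpha\beta\gamma$.
Let $M_K$ be the Rees quotient of $F$ by the ideal of all elements that do not divide $z$ in $F$, and let $o$ be its zero.
Each generator involves exactly one of $\alpha,\beta,\gamma$, and does so with exponent~$1$.
Hence the square of every non-identity element of $M_K$ is zero, and $M_K\in\mathbf C$.

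The relations~\eqref{X} and~\eqref{S} hold in $F$, and $w_js_r=zq^{j-r}$ there.
This gives (Z1), and (Z2) is clear.
If $j\in K$, then $w_j=g_jf$.
The element $z(fs_j)^{-1}=\beta\delta^{-1}q^j$ can lie in $F$ only if it is a generator, so $fs_j=o$ in $M_K$ for $j\notin K$.
Thus the monoids $M_K$ form a zigzag family in $\mathbf V$.

By Lemma~\ref{L: zigzag}, it remains to check (O2).
Let $\Gamma_0$ be satisfied in $E\in\mathbf V$.
Let $P$ be the submonoid of $E^{\mathbb Z}\times C$ generated by the pairs $(m,1)$ with $m\in E$ and $(\sigma_r,\varepsilon)$ with $r\in\mathbb Z$.
Then $P\in\mathbf V$, and its elements with second coordinate $1$ form a copy of $E$.
Define an equivalence $\theta$ on $P$ by
\[
(p,e)\mathrel\theta(p',e')\iff e=e'\ \text{ and }\ (e=0\ \text{ or }\ p\sim p').
\]
Multiplication by elements of $E$ preserves $\theta$.
Distinct $\theta$-related elements lie outside $E$, and the product of two elements outside $E$ has second coordinate $0$.
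Hence $\theta$ is a congruence.
Consider the natural homomorphism $E\to P/\theta$.
By~\eqref{folded}, the classes $t_i$ of $(\sigma_i,\varepsilon)$, $i=0,1$, solve $\Sigma_0$ in $P/\theta$, and $ct_0\ne dt_0$.
\end{proof}

\subsection{The variety $\mathbf B$}

\begin{proposition}
\label{P: B}
The variety $\mathbf B$ is wild.
\end{proposition}

\begin{proof}
Let $K\subseteq\mathbb Z$, and regard $a_0,a_1,a_2,a_3,f$ as five distinct letters.
Let $X$ consist of the symbols $\bot$, $\xi_j$ and $[j,\ell]$, where $j\in\mathbb Z$ and $\ell$ is a letter, subject only to the identifications
\[
[j,a_{2j}]=[j,a_{2j+1}]\quad(j\in\mathbb Z),\qquad [j,a_{2j}]=[j,f]\quad(j\in K).
\]
The letters act on $X$ on the right by
\[
[j,\ell]\,\ell':=[j,\ell'],\qquad \xi_ja_{2j}:=[j,a_{2j}],\qquad \xi_ja_{2j-1}:=[j-1,a_{2j-1}],
\]
all the remaining values being $\bot$.
A non-empty product of letters ending in $\ell$ maps $X$ into the set $\{\bot\}\cup\{[j,\ell]\mid j\in\mathbb Z\}$ and fixes this set pointwise.
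Therefore the transformation monoid $N$ generated by the letters and the constant maps is idempotent.
Let $x_j$ be the constant map with value $\xi_j$.
Then~\eqref{X} holds, and $w_j$ is the constant map with value $[j,a_{2j}]$.

The monoid $N$ acts on the left on the power set $2^X$ by $mY:=\{\eta\in X\mid\eta m\in Y\}$.
Let $M_K$ be the submonoid of $N[2^X]$ generated by $N$ and the sets
\[
z:=X,\qquad o:=\varnothing,\qquad s_i:=\{[i-1,a_{2i}],\ [i,a_{2i}],\ [i+1,a_{2i+1}]\}\quad(i\in\mathbb Z).
\]
It is countable and idempotent.
The first and the third symbols listed in $s_i$ take no part in the identifications.
Hence
\begin{align}
\label{rows}
[j,a_{2i+1}]\in s_i&\iff j\in\{i,i+1\}\iff[j,a_{2i+2}]\in s_{i+1},\\
\label{diagonal}
[j,a_{2j}]\in s_i&\iff j=i,\\
\label{mark}
[j,f]\in s_i&\iff j=i\in K.
\end{align}
If $j\equiv i\pmod2$, then $\xi_ja_{2i+1}=\xi_ja_{2i+2}=\bot$.
Otherwise $\xi_ja_{2i+1}=[j-1,a_{2i+1}]$ and $\xi_ja_{2i+2}=[j,a_{2i+2}]$.
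Together with~\eqref{rows}, this shows that both $a_{2i+1}s_i$ and $a_{2i+2}s_{i+1}$ consist of $\xi_{i+1}$ and all $[j,\ell]$ with $j\in\{i,i+1\}$.
So~\eqref{S} holds.
Condition (Z1) follows from~\eqref{diagonal}, and (Z2) is clear.
If $j\in K$, then $w_jf=w_j$, and we may take $g=w_j$ in (Z3).
If $j\notin K$, then $fs_j=o$ by~\eqref{mark}.
Thus $\mathbf B$ contains a zigzag family.

By Lemma~\ref{L: zigzag}, it remains to check (O2).
Let $\Gamma_0$ be satisfied in $E\in\mathbf B$.
The monoid $E$ acts by left multiplication on the set $\Omega:=E^{\mathbb Z}/{\sim}$, and $E[\Omega]\in\mathbf B$.
By~\eqref{folded}, the classes $t_0,t_1$ of $\sigma_0,\sigma_1$ solve $\Sigma_0$ in $E[\Omega]$, and $ct_0\ne dt_0$.
\end{proof}

\subsection{The variety $\mathbf L_3$}

For this variety, we use a different zigzag, whose validity depends on Lemma~\ref{L: congruence}.
The subscripts of $p_0,p_1$ and $y_0,y_1$ are read modulo~$2$.
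Consider, for $j\in\mathbb Z$, the relations
\begin{gather}
\label{X3}
x_jky_j=x_jkz,\qquad x_jp_{j+1}=x_{j+1}p_{j+1},\\
\label{S3}
s_jk=s_j,\qquad ks_j=k,\qquad p_js_jz=s_jz,\qquad s_jy_j=s_{j+1}y_j.
\end{gather}

\begin{lemma}
\label{L: transport}
The following hold in every monoid from $\mathbf L_3$.
\begin{itemize}
\item[\textup{(i)}] If $s\mathrel{\mathscr L}k$ and $xky=xkz$, then $xsy=xsz$.
\item[\textup{(ii)}] The relations~\eqref{X3} and~\eqref{S3} imply $x_0s_0z=x_js_jz$ for all $j\in\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L: congruence}, $s\mathrel{\mathscr L}k$ implies $xs\mathrel{\mathscr L}xk$, so that $xs=xs\cdot xk$.
This gives (i).
Using (i) twice, we obtain
\[
x_js_jz=x_js_jy_j=x_js_{j+1}y_j=x_js_{j+1}z=x_jp_{j+1}s_{j+1}z=x_{j+1}p_{j+1}s_{j+1}z=x_{j+1}s_{j+1}z,
\]
and (ii) follows.
\end{proof}

\begin{lemma}
\label{L: models}
For each set $K$ of even integers, there is a countable monoid $M_K\in\mathbf L_3$ with elements $k,p_i,y_i,z,f,o,x_j,s_j$ that satisfy~\eqref{X3}, \eqref{S3} and $p_0kz=p_1kz=kz$, and have the following properties for all even $j$ and $r$\textup:
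\begin{itemize}
\item[\textup{(a)}] $x_js_rz=z$ if and only if $j=r$\textup;
\item[\textup{(b)}] $x_jof\ne z$\textup;
\item[\textup{(c)}] $x_jkf=x_jkz$ if $j\in K$, and $s_jf=of$ if $j\notin K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the right zero semigroup on the set $\mathbb Z$ with an identity element $\ast$ adjoined.
Put $N:=R\times R\times(\{0,1,2\},\max)$, so that $N\in\mathbf R_2$.
We write $\lambda\in N$ as $(\lambda_0,\lambda_1,|\lambda|)$ and read the subscripts of its first two coordinates modulo~$2$.
Let $\widehat N$ be the set of pairs $(\nu,D)$, where $\nu\in N$ and $D\subseteq N$ contains every $\lambda$ with $|\lambda|\ge|\nu|$.
This set is a monoid under the semidirect multiplication
\[
(\nu,D)(\nu',D'):=(\nu\nu',\ \{\lambda\in D\mid\lambda\nu\in D'\}),
\]
with the identity element $(1,N)$.
Since $|\lambda\nu|\ge|\nu|$, we have $(\nu,D)(\nu,D')=(\nu,D)$.
Thus $\widehat N$ is idempotent, and the kernel of its projection onto $N$ lies in $\mathscr L$.
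Hence $\widehat N\in\mathbf L_3$.

For a condition $\pi$ on $\lambda$, let $\langle\nu;\pi\rangle$ be the pair $(\nu,D)$ in which $D$ consists of all $\lambda$ such that $|\lambda|\ge|\nu|$ or $\pi$ holds.
Put $\kappa:=(\ast,\ast,1)$ and $\zeta:=(0,0,2)$.
Define
\begin{gather*}
x_j:=\begin{cases}((j,j+1,0),N)&\text{if $j$ is even},\\((j+1,j,0),N)&\text{if $j$ is odd},\end{cases}\\
p_0:=((\ast,0,0),N),\qquad p_1:=((0,\ast,0),N),\\
k:=(\kappa,N),\qquad o:=\langle\kappa;\text{false}\rangle,\qquad s_j:=\langle\kappa;\lambda_j=j\rangle,\\
z:=(\zeta,N),\qquad f:=\langle\zeta;\lambda_0\in K\rangle,\qquad
y_i:=\langle\zeta;\ \lambda_0,\lambda_1\in\mathbb Z\text{ and }\lambda_{i+1}=\lambda_i+1\rangle.
\end{gather*}
Let $M_K$ be the submonoid generated by these elements.

We have $s_j\mathrel{\mathscr L}k$ because the first components coincide.
Right multiplication by the first component of $p_j$ changes only the coordinate $\lambda_{j+1}$, which it sets to $0$.
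This gives $x_jp_{j+1}=x_{j+1}p_{j+1}$, $p_js_jz=s_jz$ and $p_jkz=kz$.

In all the remaining assertions, both sides have first component $\zeta$, so only the second components need to be compared.
After right multiplication by the first component of $x_j$, every $\lambda$ satisfies $\lambda_j=j$ and $\lambda_{j+1}=j+1$.
It follows that $x_jky_j=x_jkz=z$, that $x_js_jz=z$, and that $x_jkf=z$ for $j\in K$.
The identity element of $N$ belongs neither to the second component of $x_jof$ nor, for distinct even $j$ and $r$, to that of $x_js_rz$.
This proves~\eqref{X3}, (a), (b) and the first half of (c).

Finally, let $s=\langle\kappa;\pi\rangle$ and $y=\langle\zeta;\pi'\rangle$, where $\pi$ and $\pi'$ involve only $\lambda_0$ and $\lambda_1$.
The elements $\lambda$ with $|\lambda|\ge1$ in the second component of $sy$ do not depend on $\pi$.
An element with $|\lambda|=0$ lies there if and only if it satisfies both $\pi$ and $\pi'$.
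When $\lambda_{j+1}=\lambda_j+1$, the conditions $\lambda_j=j$ and $\lambda_{j+1}=j+1$ are equivalent, whence $s_jy_j=s_{j+1}y_j$.
For even $j\notin K$, the conditions $\lambda_0=j$ and $\lambda_0\in K$ are inconsistent, whence $s_jf=of$.
\end{proof}

\begin{proposition}
\label{P: L3}
The variety $\mathbf L_3$ is wild.
\end{proposition}

\begin{proof}
Distinguish the tuple $(k,p_0,p_1,y_0,y_1,z,f,o,x_0)$ in each monoid $M_K$ from Lemma~\ref{L: models}.
Suppose that $M_K$ and $M_{K'}$ are embedded into a member of $\mathbf L_3$ so that their tuples coincide, and that $j\in K\setminus K'$.
Apply Lemma~\ref{L: transport} to the elements $x_i$ of $M_K$ and the elements $s'_i$ of $M_{K'}$.
In view of properties (a) and (c), we get
\[
z=x_0s'_0z=x_js'_jz=x_js'_jf=x_jof,
\]
contrary to (b).
So these monoids form an incompatible family.

Take $k,p_0,p_1,y_0,y_1,z,c,d$ as parameters and $t_0,t_1$ as unknowns, and put
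\[
\Sigma:=\{t_ik=t_i,\ kt_i=k,\ p_it_iz=t_iz,\ t_0y_i=t_1y_i\mid i=0,1\}.
\]
This system says that the sequence $(t_{j\bmod2})_{j\in\mathbb Z}$ satisfies~\eqref{S3}.
Let $\Gamma$ consist of the equations~\eqref{S3} and the inequations $cs_0z\ne ds_{2r}z$, $r\in\mathbb Z$.
We claim that $(\Sigma,ct_0z=dt_0z,\Gamma)$ is an obstruction.

A finite subset of $\Gamma$ omitting the inequation with $r=n$ is satisfied in $M_\varnothing$ with $c=x_0$ and $d=x_{2n}$.
The values $t_0=t_1=k$ solve $\Sigma$ there.
By Lemma~\ref{L: transport}(ii), this assignment forces $ct_0z=dt_0z$ in $\mathbf L_3$.
Thus (O1) holds.

Now let $\Gamma$ be satisfied in $E\in\mathbf L_3$, and let $P$ be the submonoid of $E^{\mathbb Z}$ generated by $E$ and all $\sigma_r$.
Then $P\in\mathbf L_3$, the shift $\tau$ restricts to an automorphism of $P$, and $\sigma_r\mathrel{\mathscr L}k$ for each $r$.
Let $I$ be the ideal of $P$ generated by all $\sigma_r$, so that $P=E\cup I$.

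Let $g\in I$ and $r\in\mathbb Z$.
By Lemma~\ref{L: congruence}, $g\sigma_r\mathrel{\mathscr L}gk$.
Since $\sigma_i=\sigma_ik\sigma_r$ for all $i$, both $k$ and $\sigma_r$ occur as factors of $g$, whence $g\sigma_r\mathrel{\mathscr R}g\mathrel{\mathscr R}gk$.
Therefore $g\sigma_r=gk$, and in particular $g\sigma_r=g\,\tau(\sigma_r)$.
Induction on the length of $g'$ as a product of generators now gives
\[
g\,\tau(g')=gg'\qquad(g\in I,\ g'\in P).
\]
Consequently, $\tau(g)g'=\tau(g\,\tau^{-1}(g'))=\tau(gg')$ for $g\in I$.
For $g\in E$, we have $\tau(g)g'=gg'$ and $g\,\tau(g')=\tau(gg')$.
In either case, $\tau(g)g'\sim gg'\sim g\,\tau(g')$, so $\sim$ is a congruence on $P$.

Let $t_0,t_1$ be the classes of $\sigma_0,\sigma_1$ in $P/{\sim}$.
The elements $\sigma_r$ satisfy~\eqref{S3} and $\sigma_{r+2}\sim\sigma_r$, so $t_0,t_1$ solve $\Sigma$.
By~\eqref{separation}, $ct_0z\ne dt_0z$.
This proves (O2).
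\end{proof}

\subsection{The varieties between $\mathbf L_n$ and $\mathbf R_{n+1}$}

\begin{lemma}
\label{L: transfer}
Let $n\ge3$ and $\mathbf L_n\subseteq\mathbf V\subseteq\mathbf R_{n+1}$.
If $\mathbf L_n$ is wild, then so is $\mathbf V$.
\end{lemma}

\begin{proof}
For $N\in\mathbf L_n$, put $N^+:=N[\Omega]$, where $\Omega$ is a copy of $N$ on which $N$ acts by left multiplication, and let $e\in\Omega$ be the copy of $1$.
Then $N^+\in\mathbf L_n\subseteq\mathbf V$ by Lemma~\ref{L: action}.
Since $ae$ is the copy of $a$ and is a left zero,
\begin{equation}
\label{up}
aebe\ne be\quad\text{for all distinct }a,b\in N.
\end{equation}
On the other hand, every $E\in\mathbf V$ has a congruence $\rho\subseteq\mathscr R$ with $E/\rho\in\mathbf L_n$.
If $a\mathrel\rho b$, then $at\mathrel{\mathscr R}bt$ for each $t\in E$.
Hence
\begin{equation}
\label{down}
atbt=bt\quad\text{whenever }a\mathrel\rho b\text{ and }t\in E.
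\end{equation}

If $N^+$ embeds into $E$, then~\eqref{up} and~\eqref{down} show that the induced map $N\to E/\rho$ is injective.
Therefore an incompatible family $(M_i,\bar a_i)$ for $\mathbf L_n$ gives the incompatible family $(M_i^+,\bar a_i)$ for $\mathbf V$.

Let $(\Sigma,\mathbf u=\mathbf v,\Gamma)$ be an obstruction for $\mathbf L_n$.
Introduce a new unknown $t$, on which $\Sigma$ imposes no condition, and a new variable $e$.
Obtain $\Gamma'$ from $\Gamma$ by replacing each inequation $\mathbf p\ne\mathbf q$ with $\mathbf pe\mathbf qe\ne\mathbf qe$.
We show that $(\Sigma,\mathbf ut\mathbf vt=\mathbf vt,\Gamma')$ is an obstruction for $\mathbf V$.

Given a finite subset of $\Gamma'$, take the monoid $M\in\mathbf L_n$ and the assignment that (O1) provides for the corresponding subset of $\Gamma$.
By~\eqref{up}, the given subset is satisfied in $M^+$, where $\Sigma$ is still solvable.
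Consider a homomorphism $M^+\to E\in\mathbf V$ and a solution of $\Sigma$ in $E$.
The assignment forces $\mathbf u=\mathbf v$ in $\mathbf L_n$, so this equality holds in $E/\rho$.
By~\eqref{down}, $\mathbf ut\mathbf vt=\mathbf vt$ holds in $E$.
This proves (O1).

Suppose that $\Gamma'$ is satisfied in $E\in\mathbf V$.
By~\eqref{down}, the induced assignment in $E/\rho$ satisfies $\Gamma$.
Hence there are a homomorphism $E/\rho\to N\in\mathbf L_n$ and a solution of $\Sigma$ in $N$ with $\mathbf u\ne\mathbf v$.
By~\eqref{up}, the same solution together with $t=e\in N^+$ satisfies $\mathbf ut\mathbf vt\ne\mathbf vt$ in $N^+$.
The composite $E\to N^+$ therefore establishes (O2).
\end{proof}

\begin{proposition}
\label{P: proper}
For each $n\ge3$, the varieties $\mathbf L_n$, $\mathbf R_n$ and $\mathbf L_n\vee\mathbf R_n$ are wild.
\end{proposition}

\begin{proof}
The variety $\mathbf L_3$ is wild by Proposition~\ref{P: L3}.
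If $\mathbf L_n$ is wild, then $\mathbf L_n\vee\mathbf R_n$ and $\mathbf R_{n+1}$ are wild by Lemmas~\ref{L: lattice} and~\ref{L: transfer}.
By duality, so are $\mathbf R_n$ and $\mathbf L_{n+1}$.
The claim follows by induction.
\end{proof}

\section{Characterization of varieties with a model companion}
\label{sec: characterization}

\begin{theorem}
\label{T: main}
For a variety $\mathbf V$ of aperiodic monoids, the following are equivalent\textup:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ has a model companion\textup;
\item[\textup{(ii)}] $\mathbf V$ has a countable universal member\textup;
\item[\textup{(iii)}] $\mathbf V$ has, up to isomorphism, exactly one countable existentially closed member\textup;
\item[\textup{(iv)}] $\mathbf V$ contains none of the varieties $\mathbf C$, $\mathbf L_3$ and $\mathbf R_3$\textup;
\item[\textup{(v)}] $\mathbf V$ satisfies $x\approx x^2$ and $xyxzx\approx xyzx$, that is, $\mathbf V$ is one of the five varieties
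\[
\mathbf T,\quad\mathbf{SL},\quad\mathbf L_2,\quad\mathbf R_2,\quad\mathbf L_2\vee\mathbf R_2.
\]
\end{itemize}
If these conditions fail, then $\mathbf V$ has continuum many pairwise non-isomorphic countable existentially closed members.
\end{theorem}

\begin{proof}
Conditions (iv) and (v) are equivalent by Lemmas~\ref{L: CR} and~\ref{L: lattice}.
Proposition~\ref{P: regular} shows that (v) implies (i) and (iii).
Further, (iii) implies (ii) because every countable member of $\mathbf V$ embeds into a countable existentially closed one.

Suppose that (v) fails.
By Lemma~\ref{L: wild}, it suffices to prove that $\mathbf V$ is wild.
Lemma~\ref{L: CR} leaves three cases.

\medskip

\noindent\textsc{Case~1}: $\mathbf C\subseteq\mathbf V$.
Then $\mathbf V$ is wild by Proposition~\ref{P: C}.

\medskip

\noindent\textsc{Case~2}: $\mathbf V=\mathbf B$.
Then $\mathbf V$ is wild by Proposition~\ref{P: B}.

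\medskip

\noindent\textsc{Case~3}: $\mathbf V$ is a proper subvariety of $\mathbf B$.
By Lemma~\ref{L: lattice}, $\mathbf V$ is one of $\mathbf L_n$, $\mathbf R_n$ and $\mathbf L_n\vee\mathbf R_n$ with $n\ge3$.
These varieties are wild by Proposition~\ref{P: proper}.
\end{proof}

In contrast with Willard's result for arbitrary finite algebras, we obtain the following.

\begin{corollary}
A finite aperiodic monoid generates a variety with a model companion if and only if it satisfies the identities~\eqref{regular}.
This can be checked in polynomial time from the multiplication table.
In particular, the variety generated by the three-element monoid $C$ has no model companion.\qed
\end{corollary}

Proposition~\ref{P: C} does not assume aperiodicity, and so it has one more consequence.

\begin{corollary}
A monoid variety that has a model companion or a countable universal member is completely regular.
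A variety of commutative monoids has a model companion if and only if it is completely regular.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{P: C} and Lemmas~\ref{L: wild} and~\ref{L: CR}.
Let $\mathbf V$ be commutative and completely regular.
Its groups are the Abelian groups of exponent dividing some $m$, and each of them embeds into a power of the cyclic group $G$ of order $m$.
If $\mathbf V$ consists of groups, put $F:=G$.
Otherwise $\mathbf{SL}\subseteq\mathbf V$, and we let $F\in\mathbf V$ be $G$ with a zero adjoined.
A commutative completely regular monoid is a subdirect product of groups and groups with a zero adjoined.
Hence, in both cases, $\mathbf V$ consists of the monoids embeddable into powers of the finite monoid $F$.
Such a class has a model companion by the theorem of Burris and Werner~\cite{Burris-Werner-79} quoted in the introduction.
\end{proof}

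\end{document}
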